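\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Def}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Mad}{Mad}

\title{The density threshold for redicolouring oriented graphs\\ with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-dicolouring of a digraph gives one of $k$ colours to each vertex so that no directed cycle is monochromatic. The digraph is $k$-mixing if any two of its $k$-dicolourings can be joined by recolouring one vertex at a time, through $k$-dicolourings only.

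We prove that, for $k\ge 150$, every oriented graph with maximum average degree at most $2k$ is $k$-mixing. This was previously known for maximum average degree less than $2k-1$. The result also holds for lists of size $k$. We show that $2k$ cannot be replaced by any larger number. This determines, for all but finitely many $k$, how sparse a non-$k$-mixing oriented graph can be, a problem studied by Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald.
\end{abstract}

\tableofcontents

\section{Introduction and results}\label{sec:intro}

Following Neumann-Lara~\cite{Neu82}, a \emph{$k$-dicolouring} of a digraph $D$ is a map $V(D)\to\{1,\dots,k\}$ under which no directed cycle is monochromatic. A \emph{digon} is a directed cycle of length $2$, and an \emph{oriented graph} is a digraph without digons. Replacing each edge of a graph by a digon turns its proper colourings into dicolourings. Oriented graphs are thus the digraphs that are furthest from the undirected setting.

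Two dicolourings are \emph{adjacent} if they differ on exactly one vertex. A digraph is \emph{$k$-mixing} if its $k$-dicolourings form a non-empty connected graph under this relation, and a dicolouring is \emph{frozen} if it is an isolated vertex of that graph. The same terms are used for proper colourings of graphs. We ask how sparse an obstruction to $k$-mixing can be. Sparsity is measured by the \emph{maximum average degree} $\Mad(D)$, the maximum of $2|A(H)|/|V(H)|$ over the non-empty subdigraphs $H$ of $D$.
\medskip

For undirected graphs, the answer is given by degeneracy.

\begin{thm}[\cite{DFFV06,BC09}]\label{thm:undirected}
A graph that is not $k$-mixing has a subgraph with minimum degree at least $k-1$.
\end{thm}

The complete graph $K_k$ shows that the resulting bound on the maximum average degree is tight, and it stays tight for graphs of large girth~\cite{BBP21}. Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald~\cite{BHN24} started the study of the directed problem. They showed that a non-$k$-mixing digraph has maximum average degree at least $2k-2$, which is again tight because of $K_k$. They also found that forbidding digons makes a difference.

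\begin{thm}[\cite{BHN24}]\label{thm:degenerate}
An oriented graph $D$ that is not $k$-mixing has a subdigraph with minimum degree at least $2k-1$. In particular, $\Mad(D)\ge 2k-1$.
\end{thm}

For $k=2$, they raised this bound to $7/2$ and conjectured that the correct value is $4$. Their main evidence concerns frozen dicolourings, and it holds for every $k$.

\begin{thm}[\cite{BHN24}]\label{thm:frozen}
Let $k\ge2$. If an oriented graph $D$ has a frozen $k$-dicolouring, then
\[|A(D)|\ge k|V(D)|+k(k-2).\]
This bound is attained.
\end{thm}

Their conjecture is therefore the case $k=2$ of the following statement, which says that no obstruction to mixing is substantially sparser than a frozen dicolouring.

\begin{conj}\label{conj:main}
Let $k\ge 2$. Every oriented graph $D$ that is not $k$-mixing satisfies $\Mad(D)\ge 2k$.
\end{conj}

To our knowledge, Theorem~\ref{thm:degenerate} was the best bound for $k\ge3$. We prove Conjecture~\ref{conj:main} for all but finitely many $k$, and with a strict inequality.

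\begin{thm}\label{thm_intro:main}
Let $k\ge150$. Every oriented graph $D$ with $\Mad(D)\le 2k$ is $k$-mixing.
\end{thm}

Our proof needs many colours. It says nothing about $2\le k\le149$, and in particular nothing about the case $k=2$. On the other hand, it works for arbitrary lists of size $k$, see Theorem~\ref{thm:main}.

Theorem~\ref{thm_intro:main} is already new for bounded degree. Picasarri-Arrieta~\cite{Pic24} proved that an oriented graph is $(k+1)$-mixing when every vertex has in-degree or out-degree at most $k$. If both are at most $k$ and $k\ge150$, we obtain that $k$ colours are enough.

The value $2k$ is best possible. Since $\Mad$ depends on all subdigraphs, this does not formally follow from the tightness of Theorem~\ref{thm:frozen}, so we include a construction.

\begin{prop}\label{prop_intro:sharp}
For all $k\ge2$ and $\eta>0$, there is an oriented graph $D$ with $\Mad(D)<2k+\eta$ that is not $k$-mixing.
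\end{prop}

Hence, for $k\ge150$, the infimum of $\Mad(D)$ over the non-$k$-mixing oriented graphs $D$ is exactly $2k$, and it is not attained.
\medskip

The proof of Theorem~\ref{thm_intro:main} uses the potential method of Kostochka and Yancey~\cite{KY14}. We combine it with the trick of giving the same colour to two neighbours of a vertex, familiar from Lov\'asz's proof of Brooks' theorem~\cite{Lov75}. In reconfiguration, this trick was used for Kempe changes in regular graphs~\cite{FJP17,BBFJ19}: one shows that the colourings repeating a colour on a given pair are all equivalent, and then links these families to one another. We follow the same plan.

The difficulty is that, with single-vertex recolourings, a repeated colour has to be maintained by fixing vertices, and fixed vertices are obstacles. We use a potential in which an arc to a fixed vertex costs only about $2/k$. Fixing a vertex then costs a constant, while deleting a vertex gains an amount linear in $k$. So we can afford to fix a few neighbours of a vertex $x$, if this allows us to delete $x$. The cost $2/k$ is still high enough to guarantee that repeated colours can be reached from any dicolouring.

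\subsubsection*{Organisation of the paper}
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:tools} contains two elementary lifting lemmas. In Section~\ref{sec:cores} we introduce the potential and study the minimal sets of small potential. Theorem~\ref{thm_intro:main} is proved in Section~\ref{sec:proof} and Proposition~\ref{prop_intro:sharp} in Section~\ref{sec:sharp}. We end with some questions in Section~\ref{sec:conclusion}.

\section{Notations}\label{sec:not}

\subsection{Digraphs}

Digraphs are finite and have no loops or parallel arcs. The out- and in-neighbourhoods of a vertex $x$ are $N^+(x)$ and $N^-(x)$, their union is $N(x)$, and the \emph{degree} of $x$ is $d(x)=|N^+(x)|+|N^-(x)|$. In an oriented graph, $N^+(x)$ and $N^-(x)$ are disjoint.

We write $D[X]$ for the subdigraph induced by $X$, and $D-X$ for $D[V(D)\setminus X]$. We also write $X-Y$ for set difference, and $x$ for $\{x\}$. For disjoint sets $X$ and $Y$, $e(X,Y)$ is the number of arcs between $X$ and $Y$, in either direction. We put $\partial(X)=e(X,V(D)-X)$.

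The \emph{excess} of a vertex $x$ is $\eps(x)=d(x)-2k$, and $\eps(X)=\sum_{x\in X}\eps(x)$. All these quantities refer to the digraph called $D$, unless a subscript indicates another one.

\subsection{List dicolourings}

In Sections~\ref{sec:tools} to~\ref{sec:proof}, we assume that $k\ge150$, that $D$ is an oriented graph with vertex set $V$, and that each vertex $x$ has a list $L(x)$ of exactly $k$ colours. Subdigraphs inherit these lists.

A \emph{colouring} of $D$ is a map $\phi$ with $\phi(x)\in L(x)$ for all $x$, and with no monochromatic directed cycle. The empty digraph has exactly one colouring. A \emph{partial colouring} of $D$ is a colouring of an induced subdigraph. If $\zeta$ and $\psi$ have disjoint domains, $\zeta\cup\psi$ is the map that extends both.

We denote by $\C(D)$ the graph whose vertices are the colourings of $D$, two of them being adjacent when they differ on exactly one vertex. For a partial colouring $\zeta$, $\C(D,\zeta)$ is the subgraph induced by the colourings that extend $\zeta$. By convention, \emph{a connected graph is non-empty}.

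\subsection{Directional duality}

Reversing all arcs preserves degrees and colourings. Every statement about out-neighbours therefore has a counterpart about in-neighbours, which we call its \emph{dual} and use without a separate proof.

\section{Tools}\label{sec:tools}

\subsection{Removable sets}

The following definition isolates what is needed to lift a recolouring sequence, as in the proofs of Theorems~\ref{thm:undirected} and~\ref{thm:degenerate}.

\begin{Def}
A set $Y\subseteq V$ is \emph{removable} in $D$ if the following hold.
\begin{itemize}
\item[(R1)] For every colouring $\zeta$ of $D-Y$, the graph $\C(D,\zeta)$ is connected.
\item[(R2)] For any two adjacent colourings $\zeta,\zeta'$ of $D-Y$, there is a colouring $\psi$ of $D[Y]$ such that both $\zeta\cup\psi$ and $\zeta'\cup\psi$ are colourings of $D$.
\end{itemize}
\end{Def}

The empty set is removable.

\begin{lem}\label{lem:lift}
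Let $Y$ be removable in $D$.
\begin{enumerate}
\item If $\mathcal A$ is a connected subgraph of $\C(D-Y)$, then the colourings of $D$ that extend a member of $\mathcal A$ induce a connected subgraph of $\C(D)$.
\item If $Y'$ is removable in $D-Y$, then $Y\cup Y'$ is removable in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Each graph $\C(D,\zeta)$ with $\zeta\in\mathcal A$ is connected by (R1). If $\zeta$ and $\zeta'$ are adjacent, (R2) gives an edge between $\C(D,\zeta)$ and $\C(D,\zeta')$. This proves the first point.

For the second point, let $\zeta$ be a colouring of $D-Y-Y'$. The first point with $\mathcal A=\C(D-Y,\zeta)$ gives (R1). To get (R2), apply it first to $Y'$ in $D-Y$, and then to $Y$ in $D$.
\end{proof}

\subsection{Loose vertices}

Let $\zeta$ be a partial colouring with domain $Z$, let $x\in V$ and let $\sigma\in\{+,-\}$. We define
\[
M^\sigma_\zeta(x)=L(x)-\zeta(N^\sigma(x)\cap Z)
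\quad\text{and}\quad
s^\sigma_\zeta(x)=|N^\sigma(x)\cap Z|-|\zeta(N^\sigma(x)\cap Z)\cap L(x)|.
\]
The colours of $M_\zeta^\sigma(x)$ are those \emph{missing} on $N^\sigma(x)$. Giving such a colour to $x$ creates no monochromatic directed cycle. The number $s_\zeta(x)=s^+_\zeta(x)+s^-_\zeta(x)$ counts the \emph{savings} at $x$. It does not decrease when $\zeta$ is extended. If $N(x)\subseteq Z$, then
\begin{equation}\label{eq:missing}
|M^+_\zeta(x)|+|M^-_\zeta(x)|=s_\zeta(x)-\eps(x).
\end{equation}

We say that $x$ is \emph{loose} for $\zeta$ if $s_\zeta(x)\ge\eps(x)+2$. It is then loose for every extension of $\zeta$. When $N(x)\subseteq Z$, being loose means that the left-hand side of~\eqref{eq:missing} is at least $2$.

\begin{lem}\label{lem:loose}
Let $x\in V$.
\begin{enumerate}
\item Let $\phi$ and $\phi'$ be equal or adjacent colourings of $D-x$, with $x$ loose for $\phi$. Then there is a colour for $x$ that extends both to colourings of $D$.
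\item If $x$ is loose for a partial colouring $\zeta$ of $D-x$, and $\C(D-x,\zeta)$ is connected, then $\C(D,\zeta)$ is connected.
\item If $d(x)\le 2k-2$, then $\{x\}$ is removable.
\item If $d(x)\ge2k-1$ and $x$ is loose for a colouring $\phi$ of $D$, then $x$ is loose for the restriction of $\phi$ to some set of at most $2(\eps(x)+2)$ neighbours of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $D$ has no digon, the vertex on which $\phi$ and $\phi'$ differ, if any, lies in at most one of $N^+(x)$ and $N^-(x)$. Hence
\[|M^+_\phi(x)\cap M^+_{\phi'}(x)|+|M^-_\phi(x)\cap M^-_{\phi'}(x)|\ge |M^+_\phi(x)|+|M^-_\phi(x)|-1\ge1,\]
and any colour in one of these two intersections proves the first point.

The extensions of a given colouring of $D-x$ are pairwise adjacent, so the second point follows from the first. A vertex of degree at most $2k-2$ is loose for every partial colouring, which gives the third point.

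For the last point, choose in each of $N^+(x)$ and $N^-(x)$ one representative of every colour of $L(x)$ that appears there. Exactly $s_\phi(x)$ neighbours of $x$ are not representatives. Take $\eps(x)+2$ of them. For each of these whose colour is in $L(x)$, also take the representative of that colour on the same side.
\end{proof}

\section{Light sets and cores}\label{sec:cores}

Let $\tau=\frac{2}{k+2}$. The \emph{potential} of a set $X\subseteq V$ is
\[\rho(X)=\eps(X)+\tau\,\partial(X).\]
For disjoint sets $X$ and $X'$, we have
\begin{align}
\rho(X\cup X')&=\rho(X)+\rho(X')-2\tau\,e(X,X'),\label{eq:union}\\
\rho_{D-X'}(X)&=\rho(X)-(1+\tau)\,e(X,X').\label{eq:delete}
\end{align}

\begin{Def}
A set $Y\subseteq V$ is \emph{light} in $D$ if $\rho(Y)<\min(70,|Y|)$. A \emph{core} of $D$ is a light set $Y$ such that no proper subset of $Y$ is light and $d(x)\ge 2k-1$ for every $x\in Y$.
\end{Def}

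Note that the empty set is not light. We will show in Section~\ref{sec:proof} that cores are removable.

When a core $Y$ is given and $x\in Y$, we write $t^\sigma(x)=|N^\sigma(x)-Y|$ and $t(x)=t^+(x)+t^-(x)$. Thus $\partial(Y)=\sum_{x\in Y}t(x)$.

\subsection{Structure of cores}

We first show that a core is almost regular, and that each of its vertices has many neighbours inside it.

\begin{lem}\label{lem:degrees}
Let $Y$ be a core and $x\in Y$. Then $-1\le\eps(x)\le3$ and $t(x)<5k/4$. Moreover, $x$ has at least $112$ neighbours in $Y$.
\end{lem}

\begin{proof}
We have $\eps(x)\ge-1$ by definition. Since $\partial(Y-x)=\partial(Y)+d(x)-2t(x)$,
\begin{equation}\label{eq:onevertex}
\rho(Y-x)-\rho(Y)=\tau\big(d(x)-2t(x)\big)-\eps(x)=\tau\Big(2k-\frac k2\,\eps(x)-2t(x)\Big).
\end{equation}
The set $Y-x$ is not light, so $\rho(Y-x)\ge\min(70,|Y|)-1>\rho(Y)-1$. By~\eqref{eq:onevertex}, this gives $2t(x)<3k+1$. Hence $x$ has at least $2k-1-3k/2\ge74$ neighbours in $Y$, and $|Y|>70$.

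It follows that $\rho(Y-x)\ge70>\rho(Y)$. Now~\eqref{eq:onevertex} gives $2t(x)<2k-\frac k2\eps(x)$. Therefore $\eps(x)<4$ and $t(x)<5k/4$, and $x$ has more than $3k/4-1>111$ neighbours in $Y$.
\end{proof}

The next lemma is the reason for our choice of potential. In it, $S$ stands for a set of fixed vertices and $R$ for a set of deleted vertices. A single deletion pays for all of $S$.

\begin{lem}\label{lem:peel}
Let $Y$ be a core, partitioned into three sets $S$, $R$ and $W$, where $|S|\le14$ and both $R$ and $W$ are non-empty. Then $W$ is light in $D-R$.
\end{lem}

\begin{proof}
For $y\in S$, we have $\tau d(y)-\eps(y)=2k\tau-(1-\tau)\eps(y)<5$. Hence
\[\rho(Y-S)\le\rho(Y)+\sum_{y\in S}\big(\tau d(y)-\eps(y)\big)<70+5\cdot14=140.\]
By~\eqref{eq:union} and~\eqref{eq:delete},
\[\rho_{D-R}(W)=\rho(Y-S)-\big(\rho(R)+(1-\tau)\,e(R,W)\big).\]
We check that the term in brackets is at least $70$. The set $R$ is not light, so this is clear when $|R|\ge70$. Otherwise $\rho(R)\ge|R|$, and by Lemma~\ref{lem:degrees} a vertex of $R$ has at least $112-14-(|R|-1)=99-|R|$ neighbours in $W$. The term is then at least $99(1-\tau)>70$. Thus $\rho_{D-R}(W)<70$, and we are done if $|W|\ge70$.

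Suppose that $|W|<70$. Each vertex of $W$ then has at least $112-14-68=30$ neighbours in $R$. It therefore contributes at most $3-30+\tau(2k+3)<0$ to $\rho_{D-R}(W)$. So $\rho_{D-R}(W)<0$, and $W$ is light in $D-R$.
\end{proof}

\subsection{Creating a loose vertex}

We can make some vertex of a core loose by colouring at most four vertices, and we can do so compatibly with two given partial colourings.

\begin{lem}\label{lem:create}
Let $Y$ be a core, and let $T\subseteq Y$ with $|T|\le22$. Let $\zeta_1$ and $\zeta_2$ be partial colourings whose domains contain $V-Y$ and are contained in $(V-Y)\cup T$. Assume that they differ on at most one vertex of $V-Y$.

Then there are a vertex $x\in Y$, a set $S\subseteq Y-T-x$ with $|S|\le4$, and a colouring $\psi$ of $D[S]$, such that $x$ is loose for $\psi$ and both $\zeta_1\cup\psi$ and $\zeta_2\cup\psi$ are partial colourings of $D$.
\end{lem}

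\begin{proof}
Since $\eps(Y)\le\rho(Y)<|Y|$, some $x\in Y$ has $\eps(x)\le0$. By Lemma~\ref{lem:degrees} and duality, we may assume that $x$ has at least $56$ out-neighbours in $Y$. Choose two disjoint sets $A_1,A_2\subseteq (N^+(x)\cap Y)-T$, each of size $5$.

We start with the empty map $\psi$ and extend it in two rounds. In round $j$, we colour one or two vertices of $A_j$ so that $s_\psi(x)$ increases, while $\zeta_1\cup\psi$ and $\zeta_2\cup\psi$ remain partial colourings. After both rounds we have $s_\psi(x)\ge2\ge\eps(x)+2$, as required.

Consider round $j$. For $y\in A_j$, call a pair $(c,\sigma)\in L(y)\times\{+,-\}$ \emph{available} at $y$ if $c$ is missing on $N^\sigma(y)$ in both $\zeta_1\cup\psi$ and $\zeta_2\cup\psi$. The vertices outside $Y$ exclude at most $t(y)+1$ pairs, those of $T$ at most $44$, and those coloured by $\psi$ at most $2$. By Lemma~\ref{lem:degrees}, the number of pairs available at $y$ is greater than
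\[2k-\frac{5k}4-47>\frac{2k}5.\]

If some pair $(c,\sigma)$ available at some $y\in A_j$ has $c\notin L(x)$, we give colour $c$ to $y$. Otherwise, the five sets of available pairs lie in $L(x)\times\{+,-\}$, which has size $2k$. So two vertices $y,y'\in A_j$ share an available pair $(c,\sigma)$, and we give colour $c$ to both. A monochromatic directed cycle through $y$ or $y'$ could only be a digon between them, so there is none. In both cases $s_\psi(x)$ increases.
\end{proof}

\subsection{Reaching a loose vertex}

We now show that a loose vertex can be obtained from any colouring by recolouring inside a core. The proof is a counting argument in the spirit of Theorem~\ref{thm:frozen}, with the arcs leaving the core taken into account.

\begin{lem}\label{lem:reach}
Let $Y$ be a core and let $\zeta$ be a colouring of $D-Y$. Every connected component of $\C(D,\zeta)$ contains a colouring for which some vertex of $Y$ is loose.
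\end{lem}

\begin{proof}
Suppose that some component contains no such colouring, and let $\phi$ be one of its members. We drop the subscript $\phi$ from $M^\sigma$ and $s^\sigma$. For $\sigma\in\{+,-\}$, let
\[
Q^\sigma=\{x\in Y: M^\sigma(x)\ne\varnothing\},\qquad s^\sigma=\sum_{x\in Y}s^\sigma(x),\qquad t^\sigma=\sum_{x\in Y}t^\sigma(x).
\]
Put $q=|Q^+|+|Q^-|$, $s=s^++s^-$ and $t=t^++t^-$. No vertex of $Y$ is loose, so $|M^+(x)|+|M^-(x)|\le1$ for all $x\in Y$. In particular $Q^+$ and $Q^-$ are disjoint, and~\eqref{eq:missing} gives
\begin{equation}\label{eq:rho}
\rho(Y)=s-q+\tau t.
\end{equation}

Let $x\in Y$. An in-neighbour $u$ of $x$ is \emph{private} if $u\in Y$, $\phi(u)\in L(x)-\phi(x)$, and no other in-neighbour of $x$ has colour $\phi(u)$. At most $s^-(x)$ colours of $L(x)$ appear more than once on $N^-(x)$, and at most $t^-(x)$ appear on $N^-(x)-Y$. So the number of private in-neighbours of $x$ is at least
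\begin{equation}\label{eq:private}
k-1-|M^-(x)|-s^-(x)-t^-(x).
\end{equation}

An arc $ux$ of $D[Y]$ is \emph{redundant} if $\phi(x)\notin L(u)$, or if another out-neighbour of $u$ has colour $\phi(x)$. A colour that appears $j$ times on $N^+(u)$ contributes $j$ to $s^+(u)$ if it is not in $L(u)$, and $j-1$ otherwise. Hence $u$ is the tail of at most $2s^+(u)$ redundant arcs, and there are at most $2s^+$ redundant arcs in total.

\begin{claim}\label{clm:q}
$(k-1)q\le3s+t$.
\end{claim}

\begin{proofclaim}
Let $x\in Q^+$ and let $u$ be a private in-neighbour of $x$. We show that $ux$ is redundant. Suppose that it is not. Let $c=\phi(x)$ and $a\in M^+(x)$, possibly with $a=c$. Give colour $a$ to $x$, and then colour $c\in L(u)$ to $u$.

The first step yields a colouring, since $a$ is missing on $N^+(x)$. After it, either $u$ has no out-neighbour of colour $c$, or $a=c$ and $x$ is the only one. In the latter case $x$ has no out-neighbour of colour $c$, even once $u$ is recoloured, because $u\notin N^+(x)$. So the second step also yields a colouring. In this colouring, $a$ is missing on $N^+(x)$ and $\phi(u)$ is missing on $N^-(x)$. Thus $x$ is loose, a contradiction.

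Summing~\eqref{eq:private} over $Q^+$, where $M^-(x)=\varnothing$, we obtain
\[(k-1)|Q^+|\le 2s^++s^-+t^-.\]
Adding the dual inequality proves the claim.
\end{proofclaim}

\begin{claim}\label{clm:dirac}
$(k-2)(k-3)\le3s+2t$.
\end{claim}

\begin{proofclaim}
Let $\gamma=|\phi(Y)|$. For $c\in\phi(Y)$, let $x_c$ be the last vertex of $Y$ in a topological ordering of the acyclic digraph $D[\phi^{-1}(c)]$. Call a private in-neighbour $u$ of $x_c$ \emph{mobile} if $ux_c$ is not redundant and $u$ has no in-neighbour of colour $c$ outside $Y$.

Suppose that $x_c$ has two mobile in-neighbours $u$ and $u'$. Give colour $c$ to $u$, and then to $u'$. Assume that one of these steps creates a monochromatic directed cycle. This cycle has colour $c$, meets $\{u,u'\}$ and has at least three vertices. So it contains a non-empty directed path $P$ of $D[\phi^{-1}(c)]$ that is preceded and followed on the cycle by vertices of $\{u,u'\}$. Since $u$ and $u'$ are mobile, $P$ starts at $x_c$ and ends in $Y$. By the choice of $x_c$, the path $P$ consists of $x_c$ alone. Then $x_c$ forms a digon with $u$ or $u'$, which is impossible.

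Both steps therefore yield colourings. After them, the two distinct colours $\phi(u)$ and $\phi(u')$ are missing on $N^-(x_c)$. Thus $x_c$ is loose, a contradiction.

So $x_c$ has at most one mobile in-neighbour. By~\eqref{eq:private}, it has at least $k-3-s^-(x_c)-t^-(x_c)$ private in-neighbours $u$ that are not mobile. To each such pair $(u,c)$, associate the arc $ux_c$ if it is redundant, and otherwise an arc to $u$ from a vertex of colour $c$ outside $Y$. Distinct pairs get distinct arcs, so there are at most $2s^++t^-$ such pairs. Summing over $c$ gives $(k-3)\gamma\le 2s^++s^-+2t^-$. Together with the dual inequality, this yields
\[2(k-3)\gamma\le3s+2t.\]

It remains to show that $2\gamma\ge k-2$. Since $\rho(Y)<|Y|$, some $x\in Y$ satisfies $\eps(x)+\tau t(x)<1$. As $\eps(x)\ge-1$, we get $t(x)\le k+1$. Since $x$ is not loose, $|\phi(N^+(x))|+|\phi(N^-(x))|\ge2k-1$. Hence $2\gamma\ge 2k-1-t(x)\ge k-2$.
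\end{proofclaim}

By~\eqref{eq:rho} and Claim~\ref{clm:q},
\[
\rho(Y)\ge s-\frac{3s+t}{k-1}+\frac{2t}{k+2}=\frac{k-4}{k-1}\Big(s+\frac t{k+2}\Big)\ge\frac{k-4}{k-1}\cdot\frac{3s+2t}{2(k+2)}.
\]
We have $(k-2)(k-3)(k-4)=(k-10)(k-1)(k+2)+38k-44$. So Claim~\ref{clm:dirac} gives
\[\rho(Y)>\frac{k-10}2\ge70,\]
contradicting the fact that $Y$ is light.
\end{proof}

\section{Sparse oriented graphs are mixing}\label{sec:proof}

We deduce Theorem~\ref{thm_intro:main} from the following stronger statement, which is better suited to induction.

\begin{thm}\label{thm:removable}
Every light set of $D$ contains a non-empty set that is removable in $D$.
\end{thm}

\begin{proof}
Let $Y$ be light in $D$. We argue by induction on $|Y|$, for all oriented graphs and all lists at once. If $Y$ contains a vertex of degree at most $2k-2$, we conclude by Lemma~\ref{lem:loose}(3). If a proper subset of $Y$ is light, we conclude by induction. We may therefore assume that $Y$ is a core, and we prove that $Y$ itself is removable.

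\begin{claim}\label{clm:rest}
Let $x\in Y$ and $S\subseteq Y-x$ with $|S|\le14$. Then $Y-S-x$ is removable in $D-x$.
\end{claim}

\begin{proofclaim}
Let $U$ be a maximal subset of $Y-S-x$ that is removable in $D-x$. Put $R=U\cup\{x\}$ and $W=Y-S-R$, and suppose that $W\ne\varnothing$. By Lemma~\ref{lem:peel}, $W$ is light in $D-R$. Since $|W|<|Y|$, it contains a non-empty set $U'$ that is removable in $D-R=(D-x)-U$. By Lemma~\ref{lem:lift}(2), $U\cup U'$ is removable in $D-x$. This contradicts the choice of $U$.
\end{proofclaim}

\begin{claim}\label{clm:piece}
Let $S\subseteq Y$ with $|S|\le14$, and let $\xi$ be a partial colouring with domain $(V-Y)\cup S$. If some vertex $x\in Y-S$ is loose for $\xi$, then $\C(D,\xi)$ is connected.
\end{claim}

\begin{proofclaim}
The map $\xi$ is a colouring of $(D-x)-(Y-S-x)$. By Claim~\ref{clm:rest} and (R1), $\C(D-x,\xi)$ is connected. Now apply Lemma~\ref{lem:loose}(2).
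\end{proofclaim}

\begin{claim}\label{clm:R2}
$Y$ satisfies (R2).
\end{claim}

\begin{proofclaim}
Let $\zeta$ and $\zeta'$ be adjacent colourings of $D-Y$. Lemma~\ref{lem:create}, applied to them with $T=\varnothing$, gives $x$, $S$ and $\psi$. Then $\zeta\cup\psi$ and $\zeta'\cup\psi$ are adjacent colourings of $(D-x)-(Y-S-x)$. By Claim~\ref{clm:rest}, they extend to adjacent colourings of $D-x$ that agree on $Y-x$. The vertex $x$ is loose for both, since both extend $\psi$. By Lemma~\ref{lem:loose}(1), one colour for $x$ extends both to $D$.
\end{proofclaim}

\begin{claim}\label{clm:R1}
$Y$ satisfies (R1).
\end{claim}

\begin{proofclaim}
Let $\zeta$ be a colouring of $D-Y$. Lemma~\ref{lem:create}, with $T=\varnothing$ and $\zeta_1=\zeta_2=\zeta$, extends $\zeta$ to a partial colouring to which Claim~\ref{clm:piece} applies. Hence $\C(D,\zeta)$ is non-empty.

Let $\mathcal K_1$ and $\mathcal K_2$ be components of $\C(D,\zeta)$. For $i\in\{1,2\}$, Lemma~\ref{lem:reach} gives $\phi_i\in\mathcal K_i$ and a vertex $x_i\in Y$ that is loose for $\phi_i$. We have $\eps(x_i)\le3$ by Lemma~\ref{lem:degrees}. So, by Lemma~\ref{lem:loose}(4), there is a set $S_i\subseteq Y-x_i$ with $|S_i|\le10$ such that $x_i$ is loose for the restriction $\zeta_i$ of $\phi_i$ to $(V-Y)\cup S_i$. By Claim~\ref{clm:piece}, $\C(D,\zeta_i)$ is connected. It contains $\phi_i$, so it is contained in $\mathcal K_i$.

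Apply Lemma~\ref{lem:create} to $\zeta_1$ and $\zeta_2$, with $T=S_1\cup S_2\cup\{x_1,x_2\}$, and let $x$, $S$ and $\psi$ be its output. We use Claim~\ref{clm:piece} twice more.
\begin{itemize}
\item The vertex $x$ is not in $S$ and is loose for $\zeta\cup\psi$. So $\C(D,\zeta\cup\psi)$ is connected.
\item For $i\in\{1,2\}$, the vertex $x_i$ is not in $S_i\cup S$ and is loose for $\zeta_i\cup\psi$, and $|S_i\cup S|\le14$. So $\C(D,\zeta_i\cup\psi)$ is non-empty.
\end{itemize}
Any member of $\C(D,\zeta_i\cup\psi)$ lies in both $\mathcal K_i$ and $\C(D,\zeta\cup\psi)$. Thus the connected subgraph $\C(D,\zeta\cup\psi)$ of $\C(D,\zeta)$ meets both $\mathcal K_1$ and $\mathcal K_2$, and $\mathcal K_1=\mathcal K_2$.
\end{proofclaim}

By Claims~\ref{clm:R2} and~\ref{clm:R1}, $Y$ is removable.
\end{proof}

We can now prove the list version of Theorem~\ref{thm_intro:main}. The latter is the case where all lists equal $\{1,\dots,k\}$.

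\begin{thm}\label{thm:main}
Let $k\ge150$, and let $D$ be an oriented graph with $\Mad(D)\le2k$ in which every vertex has a list of $k$ colours. Then $\C(D)$ is connected.
\end{thm}

\begin{proof}
We use induction on $|V|$, the case $V=\varnothing$ being trivial. Since $\partial(V)=0$,
\[\rho(V)=2|A(D)|-2k|V|\le0,\]
so $V$ is light. By Theorem~\ref{thm:removable}, $D$ has a non-empty removable set $Y$. The graph $\C(D-Y)$ is connected by induction, and hence $\C(D)$ is connected by Lemma~\ref{lem:lift}(1).
\end{proof}

\section{Sharpness}\label{sec:sharp}

This section proves Proposition~\ref{prop_intro:sharp}. Sparse oriented graphs with a frozen dicolouring were first constructed in~\cite{BHN24}. The additional point here is to spread out the surplus arcs, so that no subdigraph is dense.

For $k\ge2$, a non-empty digraph with a frozen $k$-dicolouring is not $k$-mixing, since permuting the colours gives another $k$-dicolouring. It is thus enough to prove the following.

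\begin{prop}\label{prop:sharp}
For all integers $k\ge2$ and $\ell\ge1$, there is an oriented graph $D$ that has a frozen $k$-dicolouring and satisfies
\[\Mad(D)\le2k+\frac{6(k-1)}\ell.\]
\end{prop}

\begin{proof}
Take $k$ disjoint directed paths $P_1,\dots,P_k$, each with $5\ell+1$ vertices. For each pair $i<j$, write $P_i=x_0x_1\dots x_{5\ell}$ and $P_j=y_0y_1\dots y_{5\ell}$, and add:
\begin{itemize}
\item the arcs $x_ry_r$ for $0\le r\le5\ell$, and the arcs $y_{r+1}x_r$ for $0\le r<5\ell$;
\item four \emph{long arcs} $x_{5\ell}y_\ell$, $y_{2\ell}x_{5\ell}$, $y_0x_{3\ell}$ and $x_{4\ell}y_0$.
\end{itemize}
Let $B_{ij}$ be the bipartite digraph formed by these arcs. The resulting digraph $D$ has no digon. Giving colour $i$ to $P_i$, for each $i$, defines a $k$-dicolouring.

This dicolouring is frozen. Indeed, let $i<j$ as above, and let $0\le r<5\ell$. Giving colour $j$ to $x_r$ makes the triangle $x_ry_ry_{r+1}x_r$ monochromatic. Giving colour $i$ to $y_{r+1}$ does the same to $y_{r+1}x_rx_{r+1}y_{r+1}$. For the two remaining vertices, use the directed cycles $x_{5\ell}y_\ell\dots y_{2\ell}x_{5\ell}$ and $y_0x_{3\ell}\dots x_{4\ell}y_0$.

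The underlying graph of $B_{ij}$ consists of the path $y_0x_0y_1x_1\dots y_{5\ell}x_{5\ell}$ and four more edges, which form a forest. The ends of these edges have indices $0,\ell,\dots,5\ell$. Every cycle of this graph contains a subpath of the path that joins two of these ends, so it has at least $\ell$ vertices. Hence a subdigraph of $B_{ij}$ with $p$ vertices either is an oriented forest, or has $p\ge\ell$ and at most $p+3$ arcs. In both cases it has at most $(1+3/\ell)p$ arcs.

Let $H$ be a subdigraph of $D$. It has at most $|V(H)|$ arcs in the paths $P_i$, and each of its vertices lies in $k-1$ of the digraphs $B_{ij}$. Therefore
\[|A(H)|\le|V(H)|+(k-1)\Big(1+\frac3\ell\Big)|V(H)|=\Big(k+\frac{3(k-1)}\ell\Big)|V(H)|.\qedhere\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

This paper does not settle Conjecture~\ref{conj:main} for $k\le149$. The constant $150$ can probably be lowered by fixing fewer vertices. However, our argument pays a constant number of arcs for each fixed vertex and gains about $k$ arcs for each deleted one, so the smallest values of $k$ seem to need another idea. Note also that Theorem~\ref{thm_intro:main} fails as stated for $k=2$, since some orientation of a $4$-regular graph has a frozen $2$-dicolouring~\cite{BHN24}.

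It would be interesting to know the exact additive term. For $k\ge150$, the vertex set of a non-empty oriented graph with fewer than $k|V|+35$ arcs is light. By Theorem~\ref{thm:removable}, every non-$k$-mixing oriented graph therefore has a subdigraph $H$ with at least $k|V(H)|+35$ arcs. Can $35$ be replaced by $k(k-2)$, as in Theorem~\ref{thm:frozen}?

Finally, our induction gives no useful bound on the length of the recolouring sequences. We do not know whether $\C(D)$ has polynomial diameter under the hypotheses of Theorem~\ref{thm:main}.

\end{document}
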